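\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand\EE{\mathbb E}
\newcommand\PP{\mathbb P}
\newcommand\RR{\mathbb R}
\newcommand\e{\varepsilon}
\newcommand\dd{\,\mathrm d}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cL{\mathcal L}

\title{Contracting with an impatient agent: a two-thirds law and the value of discretionary bonuses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the cost of moral hazard in a long relationship with a risk averse, impatient agent who has limited liability. If the principal makes $N$ payments on the best deterministic schedule, her loss is asymptotic to $KN^{-2/3}$, where $K$ is an explicit multiple of the first zero of the Airy function. If she can time the payments at her discretion, the loss is of order $N^{-1}\log N$. This separation occurs exactly when the agent's relative impatience exceeds a threshold, and his whole reservation utility is then paid as a sign-on bonus. We prove the same two-thirds law, with exact constants, in Sannikov's model and in discrete-time repeated moral hazard with finitely many actions and signals. In the latter, hiding performance from the agent cannot improve the exponent.
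\end{abstract}

\section{Introduction}
A principal (she) who cannot observe the effort of an agent (he) must expose him to risk. In a long relationship she can spread this risk over time, and the cost of moral hazard becomes small \cite{Rad}. How small it becomes, and which features of a contract keep it small, are basic questions of dynamic contract theory.

The continuous-time theory begins with \cite{HM}. Sannikov \cite{San} used the agent's continuation utility as a state variable, and \cite{CPT} made this reduction general. Possama\"i and Touzi \cite{PT} allow the agent's discount rate $r$ to differ from the principal's rate $\rho$. Their description is least complete when $r>\rho$, the usual case in models with a risk neutral agent \cite{DS,BMPR}. Lump-sum payments at fixed dates are studied in \cite{ABEH}. Alonso Alvarez, Ekren and Huang \cite{AEH} let the principal choose the dates of $N$ bonuses and characterize her value by variational inequalities. They then ask what discretion is worth, how the answer depends on relative impatience, and when a sign-on bonus is paid. Their answers are numerical.

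A second literature studies the speed of convergence to efficiency under a common discount factor. Dutta and Radner \cite{DR} treat a class of bankruptcy schemes, and H\"orner and Takahashi \cite{HT} treat repeated games. Sugaya and Wolitzky \cite{SW} show that withholding feedback does not improve the power rate. To our knowledge, the rate for an impatient, risk averse agent was not known in any of these models.

This paper makes the following contributions. Write $\delta=r/\rho$, and let $-\omega=-2.3381\ldots$ be the largest zero of the Airy function.
\begin{enumerate}[label=\roman*)]
\item We answer the three questions of \cite{AEH} for long relationships, with utility $\xi^{1/\gamma}$ (Theorem \ref{thm:main}). If $\delta\gamma\le1$, discretion has no value. If $\delta\gamma>1$, the best of all deterministic schedules loses $KN^{-2/3}$, while discretionary bonuses lose an amount of order $N^{-1}\log N$.
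\item In Sannikov's model with $r>\rho$, the loss is asymptotic to an explicit multiple of the power $2/3$ of the gap between the discount rates (Theorem \ref{thm:san}).
\item In repeated moral hazard with discount factors $\beta_A<\beta_P$, the loss is asymptotic to
\[
\omega\Big(\frac{|u''|\,s^4}{2(u')^5}\Big)^{1/3}(\beta_P-\beta_A)^{2/3},
\]
where $s^2$ is the least variance of utility that implements the efficient action. The exponent remains $2/3$ if the principal monitors in secret (Theorem \ref{thm:disc}).
\end{enumerate}

The mechanism is as follows. Impatience pushes the agent's continuation utility towards zero, where incentives collapse, so the principal keeps a buffer of deferred pay. With noise of variance $\e$, a buffer of size $\ell$ has a carrying cost of order $\ell$. On a fixed schedule she can steer the buffer only by varying pay and effort, at a cost of order $(\e/\ell)^2$. The two costs balance at $\ell=\e^{2/3}$. With discretion she steers it by moving dates, which is almost free.

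The limiting problem for the buffer is the control problem associated with a principal eigenvalue \cite{Hol}, and its optimal state is the Ferrari--Spohn diffusion \cite{FS}. Kim and Randhawa \cite{KR} found the same balance of linear and quadratic costs in the pricing of queues. Our lower bounds use a random multiplier on promise keeping, as in \cite{MM}. The new step is to drive this multiplier by an auxiliary stationary diffusion with mean zero, which makes the bound sharp for all schedules at once. Our discretionary contract combines the payment threshold of \cite{DS,BMPR} with the re-solving idea of revenue management \cite{Jas}.

Section \ref{sec:model} presents the model and Section \ref{sec:bench} its noiseless benchmark. Section \ref{sec:sb} states the main result, and Section \ref{sec:other} treats the other two models. The proofs are in the appendices.

\section{The principal-agent model}\label{sec:model}
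We use the model of \cite{AEH} for a relationship of length $NT$ with discount rates $r/N$ and $\rho/N$. Output, effort cost and noise per unit of time do not depend on $N$, so there is one bonus per $T$ units of time on average. We set $\e=1/N$, speed up time by $N$ and divide payoffs by $N$. This gives the following problem on $[0,T]$.

An effort is a process $\alpha$ with values in $A=[0,\bar a]$, predictable for the filtration of the output $X$. It induces a law $\PP^\alpha$ under which
\[
\dd X_t=\alpha_t\dd t+\sigma\sqrt\e\dd W_t
\]
for a Brownian motion $W$. The cost of effort $h\in C^3(A)$ satisfies $h(0)=0$, $h'(0)\ge0$ and $h''>0$.

A payment $\xi\ge0$ gives the agent utility $\eta=\xi^{1/\gamma}$, where $\gamma>1$. A contract consists of stopping times $\tau_1\le\dots\le\tau_N\le T$, bonuses with utilities $\eta_1,\dots,\eta_N$ paid at these times, and a terminal payment with utility $\eta_T$. Payments have moments of order $\gamma$, uniformly in $\alpha$. A bonus costs the principal $\Gamma(\eta)=(1+k)\eta^\gamma$, where $k\ge0$. The payoffs are
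\begin{align*}
J^A&=\EE^{\alpha}\Big[\e\sum_{i}e^{-r\tau_i}\eta_i+\e e^{-rT}\eta_T-\int_0^Tre^{-rt}h(\alpha_t)\dd t\Big],\\
J^P&=\EE^{\alpha}\Big[\int_0^T\rho e^{-\rho t}\alpha_t\dd t-\e\sum_ie^{-\rho\tau_i}\Gamma(\eta_i)-\e e^{-\rho T}\eta_T^\gamma\Big].
\end{align*}
The reservation utility is $y_0\ge0$. Unlike \cite{AEH}, we allow $\tau_i=T$. The contracts we construct for $\delta\gamma>1$ do not need this.

We write $m=\e\sum_i\delta_{\tau_i}$ for the probability measure of bonus dates, and $\int F(t,\eta)\dd m$ for $\e\sum_iF(\tau_i,\eta_i)$.

\section{The benchmark problem}\label{sec:bench}
The benchmark has no noise and infinitely divisible bonuses, and it keeps the agent's continuation utility nonnegative. We describe its solution directly. Theorem \ref{thm:main} shows that its value $V^0$ is the limit of the second-best values.

If $\delta\gamma\le1$, everything is paid at $T$, and
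\begin{equation}\label{eq:V0late}
V^0=\max_{a(\cdot)}\Big\{\int_0^T\rho e^{-\rho t}a_t\dd t-(1+k)e^{(r\gamma-\rho)T}\Big(y_0+\int_0^Tre^{-rt}h(a_t)\dd t\Big)^\gamma\Big\}.
\end{equation}

Now let $\delta\gamma>1$. Define
\[
G(\lambda)=\max_{a\in A}\{\rho a-\lambda rh(a)\},\qquad \varphi(\lambda)=\sup_{\eta\ge0}\{\lambda\eta-\Gamma(\eta)\},
\]
and let $a(\lambda)$ be the first maximizer. For $\lambda_0>0$ put $\lambda_t=\lambda_0e^{\rho(1-1/\gamma)t}$, so that $e^{-\rho t}\varphi(\lambda_t)$ is constant. Then
\begin{equation}\label{eq:V0}
V^0=\min_{\lambda_0>0}\Big\{\varphi(\lambda_0)-\lambda_0y_0+\int_0^Te^{-\rho t}G(\lambda_t)\dd t\Big\}.
\end{equation}
The function in braces is strictly convex, coercive and decreasing near $0$. From now on $\lambda_0$ is its minimizer, $a_t=a(\lambda_t)$ and $\eta_t^*=\varphi'(\lambda_t)=\eta_0^*e^{\rho t/\gamma}$. The first-order condition is
\begin{equation}\label{eq:foc}
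\eta_0^*=y_0+\int_0^Te^{-\rho t/\gamma}rh(a_t)\dd t .
\end{equation}
It says that
\[
m^*=\frac{y_0}{\eta_0^*}\,\delta_0+\dot m_t\dd t,\qquad \dot m_t=\frac{rh(a_t)}{\eta_t^*},
\]
is a probability measure. Thus the benchmark pays $y_0$ at signing and then reimburses effort as it is exerted. Its value is
\begin{equation}\label{eq:V0primal}
V^0=\int_0^T\rho e^{-\rho t}a_t\dd t-\Gamma(\eta_0^*).
\end{equation}

\begin{remark}
The first best of \cite{AEH} imposes participation at time $0$ only. When $\delta\gamma>1$ it exceeds $V^0$ by an amount bounded away from zero, because moving the benchmark payments to time $0$ lowers their cost. That value is therefore not approached under moral hazard.
\end{remark}

\section{The second-best problem}\label{sec:sb}
\subsection{The principal's problem}
Let $V_N^D$ be the supremum of $J^P$ over contracts and optimal responses with $J^A\ge y_0$. Let $V_N^S$ be the same supremum over \emph{scheduled} contracts, whose dates $\tau_i$ are deterministic. The schedule is chosen by the principal and may depend on $N$ in any way.

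We use the standard martingale representation; see \cite{San,CPT} and \cite[Section 4.1]{AEH}. Given a contract and an optimal response $\alpha$, the agent's continuation utility $Y$ is nonnegative. Moreover, there is a predictable process $Z$ such that, under $\PP^\alpha$,
\begin{gather}
\dd Y_t=r\big(Y_t+h(\alpha_t)\big)\dd t+r\sigma\sqrt\e\,Z_t\dd W_t-\eta\dd m,\qquad Y_{0-}=J^A,\quad Y_T=\e\eta_T,\label{eq:Y}\\
\alpha_t\in\arg\max_{a\in A}\{Z_ta-h(a)\}.\label{eq:IC}
\end{gather}
Conversely, if output-adapted processes satisfy \eqref{eq:Y} and \eqref{eq:IC} with nonnegative payments and bounded $Z$, then $\alpha$ is an optimal response. Note that \eqref{eq:IC} gives $Z_t\ge h'(\alpha_t)$ whenever $\alpha_t>0$.

\subsection{Main result for the second-best problem}
\begin{assumption}\label{ass:int}
If $\delta\gamma>1$, then $0<a_t<\bar a$ for all $t\in[0,T]$.
\end{assumption}
This holds, for example, if $h(a)=a^2/2$ and $\bar a$ is large. For $\delta\gamma>1$, define
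\begin{equation}\label{eq:coef}
\kappa_t=\dot\lambda_t+(r-\rho)\lambda_t,\qquad s_t=r\sigma h'(a_t),\qquad g_t=G''(\lambda_t)+\dot m_t\varphi''(\lambda_t).
\end{equation}
Explicitly, $\kappa_t=(r-\rho/\gamma)\lambda_t$ and $g_t=\frac r{\lambda_t}\big(\frac{(h')^2}{h''}+\frac h{\gamma-1}\big)(a_t)$. Set
\begin{equation}\label{eq:K}
K=\omega\int_0^Te^{-\rho t}\Big(\frac{s_t^4\kappa_t^2}{2g_t}\Big)^{1/3}\dd t .
\end{equation}
The \emph{carrying cost} of a contract is $H=\EE\int_0^Te^{-\rho t}\kappa_tY_t\dd t$.

\begin{theorem}\label{thm:main}
Let Assumption \ref{ass:int} hold, and let $N\to\infty$.
\begin{enumerate}
\item If $\delta\gamma\le1$, then $V_N^D=V_N^S$ for every $N$. If also $y_0>0$, then $V^0-V_N^S=O(1/N)$.
\item If $\delta\gamma>1$, then
\[
V^0-V_N^S\sim KN^{-2/3}.
\]
Every sequence of scheduled contracts with $V^0-J^P\sim KN^{-2/3}$ has $H\sim\frac23KN^{-2/3}$.
\item If $\delta\gamma>1$, there are constants $c,C>0$ such that, for large $N$,
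\[
c\,\frac{\log N}N\le V^0-V_N^D\le C\,\frac{\log N}N .
\]
\item If $\delta\gamma>1$, every sequence of contracts with $J^P\to V^0$ satisfies
\[
\EE[m]\to m^*,\qquad \EE[\eta\dd m]\to y_0\delta_0+rh(a_t)\dd t
\]
weakly on $[0,T]$.
\end{enumerate}
\end{theorem}

\begin{remark}\hfill
\begin{enumerate}[label=\roman*)]
\item One bonus is worth about $1/N$. So a fixed payroll holds back about $N^{1/3}$ bonuses, whereas discretion needs only about $\log N$. We do not determine the sharp constant in part 3.
\item Part 4 is a ``golden hello''. In the limit, all of $y_0$ is paid at signing, using a fraction $y_0/\eta_0^*$ of the bonuses. It is conjectured in \cite{AEH} that the sign-on bonus vanishes as $N$ grows with the project held fixed. That is a different limit from ours.
\item If $\delta\gamma<1$, the proof of part 1 shows that any positive payment before $T$ is strictly suboptimal. Hence the nonempty payment regions computed in \cite{AEH} for this case cannot be features of the exact solution.
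\end{enumerate}
\end{remark}

\section{The two-thirds law in other models}\label{sec:other}
In this section the horizon is infinite, the reservation utility is zero and $\delta>1$. The utility function $u$ is continuous on $[0,\infty)$ and $C^3$ on $(0,\infty)$, with $u(0)=0$, $u'>0>u''$ and $u'(\infty)=0$.

\subsection{Sannikov's model}
Output follows $\dd X_t=\alpha_t\dd t+\sigma\dd W_t$, with $A$ and $h$ as before. A contract is a predictable wage process $\xi_t\ge0$. Retirement, as in \cite{San,PT}, corresponds to a wage that stays constant. The discount rates are $\e r$ and $\e\rho$, and the payoffs are
\[
\EE^\alpha\int_0^\infty\e re^{-\e rt}\big(u(\xi_t)-h(\alpha_t)\big)\dd t,\qquad \EE^\alpha\int_0^\infty\e\rho e^{-\e\rho t}(\alpha_t-\xi_t)\dd t .
\]
Let $V_\e$ be the principal's value.

\begin{theorem}\label{thm:san}
Suppose that the static problem $V^0=\max\{a-\xi:u(\xi)\ge h(a)\}$ has a solution $(a^*,\xi^*)$ with $0<a^*<\bar a$. Then, as $\e\to0$,
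\[
V^0-V_\e\sim\omega\left(\frac{\sigma^4}{2u'(\xi^*)\big(1/h''(a^*)+1/|u''(\xi^*)|\big)}\right)^{1/3}(\e r-\e\rho)^{2/3}.
\]
\end{theorem}

\subsection{Repeated moral hazard}
In each period $n\ge0$ the agent takes an action $a_n$ from a finite set. A signal $j_n$ from a finite set is then drawn with probability $p(j\,|\,a_n)>0$, and the principal pays $\xi_n\ge0$. Action $a$ yields revenue $\pi(a)$ and costs the agent $h(a)$, where $\min h=0$. With $\beta_P=1-\e$ and $\beta_A=1-\delta\e$, the payoffs are
\[
\EE\sum_n\delta\e\beta_A^n\big(u(\xi_n)-h(a_n)\big),\qquad \EE\sum_n\e\beta_P^n\big(\pi(a_n)-\xi_n\big).
\]
In a \emph{public} contract, actions and wages are functions of the signals so far and of public lotteries, and the agent sees all of these. In a \emph{secret} contract, the principal alone sees the signals and her lotteries. The agent sees his wages, the recommended actions and any messages she chooses to send. In both cases obedience must be optimal. The principal's values satisfy $V_\e^{\rm pub}\le V_\e^{\rm sec}$.

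\begin{assumption}\label{ass:disc}
There are an action $a^*$ and a wage $\xi^*>0$ with $u(\xi^*)=h(a^*)$, such that:
\begin{enumerate}
\item $a^*$ is the unique maximizer of $\pi-h/u'(\xi^*)$;
\item the set $\mathcal Z$ of functions $z$ of the signal for which $a^*$ maximizes $\EE_az-h(a)$ is nonempty.
\end{enumerate}
\end{assumption}
In words, the static optimum with zero rent is a single action rather than a lottery, and this action is implementable. Put $V^0=\pi(a^*)-\xi^*$ and $s^2=\min_{z\in\mathcal Z}\operatorname{Var}_{a^*}z$. This is the incentive variance of \cite{SS}. It is positive because $h(a^*)>\min h$.

\begin{theorem}\label{thm:disc}
Let Assumption \ref{ass:disc} hold, and let $\e\to0$.
\begin{enumerate}
\item $\displaystyle V^0-V_\e^{\rm pub}\sim\omega\Big(\frac{|u''(\xi^*)|\,s^4}{2u'(\xi^*)^5}\Big)^{1/3}(\beta_P-\beta_A)^{2/3}$.
\item There is $c>0$ such that $V^0-V_\e^{\rm sec}\ge c\,\e^{2/3}$ for small $\e$.
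\end{enumerate}
\end{theorem}

\appendix
\section{Auxiliary results}
Constants $c,C>0$ do not depend on $\e$ and may change from line to line. We consider only contracts with $J^P>-\infty$, and we write $L=V^0-J^P$ for the loss.

\subsection{The loss identity}
We treat together the bonus model with $\delta\gamma>1$ and Sannikov's model. After speeding up time by $1/\e$, the latter is \eqref{eq:Y}--\eqref{eq:IC} with
\[
T=\infty,\qquad y_0=0,\qquad m=m^*=r\dd t,\qquad \Gamma=u^{-1}/\delta,
\]
and no terminal payment. The converse to the representation then holds when $Y$ is also bounded. In this model we take $\lambda_t=1/(\delta u'(\xi^*))$, $a_t=a^*$ and $\eta_t^*=h(a^*)$. Since $h'(a^*)=u'(\xi^*)$, formula \eqref{eq:coef} gives
\[
\kappa=\frac{r-\rho}{\delta u'},\qquad s=r\sigma u',\qquad g=\frac{r^2}\rho(u')^3\Big(\frac1{h''}+\frac1{|u''|}\Big).
\]
Substituting in \eqref{eq:K} shows that Theorem \ref{thm:san} is the statement $V^0-V_\e\sim K\e^{2/3}$.

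In both models $G$ and $\varphi$ are $C^3$ near $\lambda_t$, the functions in \eqref{eq:coef} are positive and $C^1$, and
\begin{equation}\label{eq:balance}
G'(\lambda_t)+\dot m_t\varphi'(\lambda_t)=0,\qquad V^0=-\lambda_0y_0+\int e^{-\rho t}\big(G(\lambda_t)\dd t+\varphi(\lambda_t)\dd m\big).
\end{equation}
In the bonus model, the second identity holds for every probability measure $m$. We write $w_t=(s_t^4\kappa_t^2/g_t)^{1/3}$ and $e_0=2^{-1/3}\omega$, so that $K=e_0\int e^{-\rho t}w_t\dd t$.

Let $\Lambda$ be a bounded It\^o process with bounded drift $\mu^\Lambda$ and bounded volatility. Suppose that $\Lambda_0=\lambda_0$, that $\Lambda_t=\lambda_t$ near $T$, and that $\dd\langle\Lambda,Y\rangle\ge0$. Integrating $e^{-\rho t}\Lambda_tY_t$ by parts gives
\begin{multline}\label{eq:ibp}
J^P=-\lambda_0Y_{0-}-R+\EE\int e^{-\rho t}\Big\{\big(\rho\alpha-\Lambda rh(\alpha)\big)\dd t+\big(\Lambda\eta-\Gamma(\eta)\big)\dd m\\
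-\big(\mu^\Lambda+(r-\rho)\Lambda\big)Y\dd t-\dd\langle\Lambda,Y\rangle\Big\}.
\end{multline}
Here $R=\e e^{-\rho T}\EE[\eta_T^\gamma-\lambda_T\eta_T]\ge-C\e$, and $R=0$ if $T=\infty$. The local martingales are removed by localization, since $Y$ is dominated by a uniformly integrable martingale on bounded intervals. If $T=\infty$, the boundary term vanishes because $r>\rho$ gives
\[
e^{-\rho t}\EE Y_t\le\EE\int_t^\infty re^{-\rho v}u(\xi_v)\dd v\to0 .
\]

Taking $\Lambda=\lambda$ yields the \emph{loss identity}
\begin{equation}\label{eq:loss}
L=\lambda_0(Y_{0-}-y_0)+H+\EE\int e^{-\rho t}\big(\cA_t(\alpha_t)\dd t+\cB_t(\eta)\dd m\big)+R,
\end{equation}
where, by convexity,
\begin{align*}
\cA_t(a)&:=G(\lambda_t)-\rho a+\lambda_trh(a)\ge c(a-a_t)^2,\\
\cB_t(\eta)&:=\varphi(\lambda_t)-\lambda_t\eta+\Gamma(\eta)\ge c\min\{|\eta-\eta_t^*|^2,|\eta-\eta_t^*|\}.
\end{align*}

\subsection{The Airy function}
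On $(0,\infty)$, let $\psi(x)$ be the positive multiple of $\operatorname{Ai}(2^{1/3}x-\omega)$ with $\int\psi^2=1$. Then $-\frac12\psi''+x\psi=e_0\psi$ and $\psi(0)=0$. Put $Q=-\psi'/\psi$ and $v=Q'$. We have $Q=-1/x+O(x)$ at $0$ and $Q\sim\sqrt{2x}$ at infinity. The equation for $\psi$ gives
\begin{equation}\label{eq:ric}
v=Q^2-2(x-e_0),\qquad v'=2Qv-2,\qquad \psi^2v=2\int_x^\infty\psi^2 .
\end{equation}
So $Q$ is an increasing bijection onto $\RR$, and $\psi$ is log-concave. The last formula then gives $v\le1/Q$ where $Q>0$.

Write $\langle\cdot\rangle$ for the mean under $\psi^2\dd x$. Integration by parts gives $\langle Q\rangle=0$, $\langle v\rangle=2\langle Q^2\rangle=2\langle x\rangle$ and $e_0=\langle x\rangle+\frac12\langle Q^2\rangle$. Hence
\begin{equation}\label{eq:virial}
\langle v-\tfrac12Q^2\rangle=e_0 .
\end{equation}
Let $\cL_0=\frac12\partial^2-Q\partial$. By \eqref{eq:ric}, $\cL_0Q=-1$. The diffusion generated by $\cL_0$ has invariant density $\psi^2$. It never leaves $(0,\infty)$, because its scale density $\psi^{-2}$ is not integrable at either end.

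\begin{lemma}\label{lem:F}
For each $\zeta>0$ there is a smooth nondecreasing function $F$, constant near $0$ and near $\infty$, such that
\[
\langle F\rangle=0,\qquad \cL_0F\ge-1-\zeta,\qquad \langle F'-\tfrac12F^2\rangle\ge e_0-\zeta .
\]
\end{lemma}
\begin{proof}
Let $\phi$ be smooth, equal to the identity on $[-M,M]$ and locally constant outside $[-2M,2M]$. Choose it with $0\le\phi'\le1$, $|\phi''|\le2/M$, and $\phi''\ge0$ on $(-\infty,0]$. Since $v\le1/M$ where $Q\ge M$,
\[
\cL_0\phi(Q)=-\phi'(Q)+\tfrac12\phi''(Q)v^2\ge-1-M^{-3}.
\]
Take $F=\phi(Q)-\langle\phi(Q)\rangle$ with $M$ large, and use \eqref{eq:virial} and dominated convergence.
\end{proof}

\begin{lemma}\label{lem:f}
For $\zeta>0$, let $f=\log\psi-\zeta/x$ and $\cL=\frac12\partial^2+f'\partial$. There are constants $C_\zeta$ and $e_\zeta$, with $e_\zeta\to e_0$ as $\zeta\to0$, such that on $(0,\infty)$
\[
x+\tfrac12(f')^2\le e_\zeta+\cL f,\qquad \cL e^{-f}+e^{-f}\le C_\zeta .
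\]
\end{lemma}
\begin{proof}
Let $D=\frac12(f''+(f')^2)$. By \eqref{eq:ric} and the bound $|Q+1/x|\le Cx$,
\[
D=x-e_0-\frac\zeta{x^2}\Big(Q+\frac1x\Big)+\frac{\zeta^2}{2x^4}\ge x-e_0-C\zeta^{2/3}+\frac{\zeta^2}{4x^4}.
\]
The first claim follows from $\cL f=D+\frac12(f')^2$. The second follows from $\cL e^{-f}=-De^{-f}$, since $D\to\infty$ at both ends.
\end{proof}

We use Lemma \ref{lem:f} on the interval $I_\e=(\e^b,\e^{-b})$, for a small $b>0$. The notation $O^*(\e^p)$ means $O(\e^{p-c_0b})$, where $c_0$ is an absolute constant. We fix $b$ so small that $c_0b<1/12$ in each of the finitely many uses below. On $(\e^b/2,2\e^{-b})$, the function $f$ and its first three derivatives are $O^*(1)$. Outside $I_\e$ we have $e^{-f}\ge\exp(c\e^{-b})$.

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:san}}
\subsection{Proof of Theorem \ref{thm:main}.1}
Replace a bonus $\eta_i$ at $\tau_i$ by the bonus $e^{r(T-\tau_i)}\eta_i$ at $T$. The agent's payoff is unchanged on every path. The cost is multiplied by $e^{(r\gamma-\rho)(T-\tau_i)}\le1$. Hence $V_N^D=V_N^S$, and we may assume that everything is paid at $T$.

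The least cost of delivering utility $y$ at $T$ is $(1+k)(1+c_k\e)^{1-\gamma}y^\gamma$, where $c_k=(1+k)^{1/(\gamma-1)}$. The participation constraint and Jensen's inequality, applied with $a_t=\EE\alpha_t$, give $J^P\le V^0+C\e$.

Conversely, let $a$ attain \eqref{eq:V0late}. Start at $Y_0=y_0>0$ and use $\alpha_t=a_t$ and $Z_t=h'(a_t)$ until $Y$ hits $0$. Use $\alpha=Z=0$ afterwards, and pay $Y_T$ in $N$ equal bonuses. Before the hitting time, $e^{-rt}Y_t$ equals $y_0+\int_0^tre^{-rv}h(a_v)\dd v$ plus a Gaussian martingale of variance $O(\e)$. The hitting probability is therefore at most $e^{-c/\e}$. A second-order expansion of $\EE Y_T^\gamma$ gives $J^P\ge V^0-C\e$. \qed

\subsection{Proof of Theorem \ref{thm:main}.4}
If $L\to0$, every term in \eqref{eq:loss} tends to zero. Thus $Y_{0-}\to y_0$, and
\[
\EE\int\big(Y_t+|\alpha_t-a_t|\big)\dd t\to0,\qquad \EE\int|\eta-\eta_t^*|\dd m\to0 .
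\]
Also $\e\,\EE\eta_T\to0$, because $\eta^\gamma-\lambda_T\eta\ge\eta-C$. For $\chi\in C^1[0,T]$, equation \eqref{eq:Y} gives
\[
\EE\int\chi\eta\dd m=\chi_0Y_{0-}-\e\chi_T\EE\eta_T+\EE\int\big((\dot\chi+r\chi)Y+\chi rh(\alpha)\big)\dd t .
\]
The right side tends to $\chi_0y_0+\int\chi_trh(a_t)\dd t$. This is the second limit. Applying it to $\chi/\eta^*$ gives the first. \qed

\subsection{Proofs of Theorems \ref{thm:main}.2 and \ref{thm:san}}
\begin{lemma}\label{lem:upper}
There are scheduled contracts in the bonus model, and contracts in Sannikov's model, with $\limsup\e^{-2/3}L\le K$.
\end{lemma}
\begin{proof}
Fix $\zeta>0$. We first build a contract that pays continuously along $m^*$. Identity \eqref{eq:loss} holds for it with $R=0$.

\emph{Step 1: the contract.} If $T<\infty$, put
\[
T_\e=T-\e^{2/3+b},\qquad \chi_t=\min\{1,\e^{2b}+\e^{-5b}(T_\e-t)\}.
\]
If $T=\infty$, put $T_\e=\infty$ and $\chi=1$. For $t\le T_\e$, define
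\[
\ell_t=\e^{2/3}\chi_t\frac{w_t}{\kappa_t},\qquad \theta_t=\frac{\ell_t^2}{\e s_t^2},\qquad x_t=\frac{Y_t}{\ell_t},\qquad q_t=-\frac{\ell_t}{g_t\theta_t}f'(x_t).
\]
Start from $Y_{0-}=y_0+\zeta\ell_0$. Pay $\eta_0^*$ on the atom of $m^*$, so that $x_0=\zeta$. Let $\tau$ be the minimum of $T_\e$ and the exit time of $x$ from $I_\e$. Before $\tau$, use
\[
\alpha_t=a(\lambda_t+q_t),\qquad Z_t=h'(\alpha_t),\qquad \eta_t=\varphi'(\lambda_t+q_t).
\]
Here $q_t=O^*(\e^{1/3})$. Written in terms of $\dd X$, equation \eqref{eq:Y} has Lipschitz coefficients up to $\tau$. So these processes are adapted to output. After $\tau$, use $\alpha=Z=0$ and pay off $Y_\tau$ over the remaining horizon with a constant $\eta$.

\emph{Step 2: dynamics.} By \eqref{eq:balance}, the drift of $Y$ before $\tau$ is
\[
rY-G'(\lambda+q)-\dot m\varphi'(\lambda+q)=-gq+O^*(\e^{2/3}).
\]
Its volatility is $\sqrt\e\,(s+O^*(\e^{1/3}))$. Hence $x$ has generator
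\begin{equation}\label{eq:gen}
\theta_t^{-1}\Big\{\cL+O^*(\e^{1/3})\,\partial+O^*(\e^{1/3})\,\partial^2\Big\}.
\end{equation}
By Lemma \ref{lem:f}, the drift of $e^{-f(x_t)}$ is at most $C_\zeta/\theta_t$ for small $\e$. Therefore $\EE[e^{-\rho\tau}e^{-f(x_\tau)}]=O^*(\e^{-1/3})$, and
\begin{equation}\label{eq:exit}
\EE\big[e^{-\rho\tau}\mathbf 1_{\{x_\tau\notin I_\e\}}\big]\le\e^{-1}\exp(-c\e^{-b}).
\end{equation}

\emph{Step 3: the loss.} Before $\tau$, Taylor's formula and Lemma \ref{lem:f} bound the integrand of \eqref{eq:loss}:
\begin{align*}
\kappa Y+\cA+\dot m\cB&=\kappa\ell x+\tfrac12gq^2+O^*(\e)\\
&=\e^{2/3}w\big(\chi x+\tfrac12\chi^{-2}f'(x)^2\big)+O^*(\e)\\
&\le\e^{2/3}w\chi^{-2}\big(e_\zeta+\cL f(x)\big)+O^*(\e).
\end{align*}
The function $w\chi^{-2}\theta$ equals $\e^{1/3}$ times a $C^1$ function that does not depend on $\e$. So \eqref{eq:gen}, It\^o's formula and integration by parts give
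\[
\EE\int_0^\tau e^{-\rho t}w_t\chi_t^{-2}\cL f(x_t)\dd t=O^*(\e^{1/3}).
\]
Moreover $\int_0^{T_\e}e^{-\rho t}w_t\chi_t^{-2}\dd t\le K/e_0+C\e^b$.

Next consider the loss after $\tau$. If $x_\tau\notin I_\e$, then $\eta\le C\e^{-2b}$ when $T<\infty$, and $\eta=Y_\tau=o(1)$ when $T=\infty$. By \eqref{eq:exit}, this event contributes $o(\e)$. If $\tau=T_\e<\infty$, then $Y_\tau\le C\e^{2/3+b}$. So $\eta$ is bounded, and the remaining interval contributes $O(\e^{2/3+b})$.

Adding the initial term $\lambda_0\zeta\ell_0$, we obtain
\[
\limsup\e^{-2/3}L\le Ke_\zeta/e_0+C\zeta .
\]
Letting $\zeta\to0$ along a diagonal sequence completes the proof for Sannikov's model.

\emph{Step 4: lump sums.} Let $t_i$ be the $i/N$ quantile of $m^*$, with $t_0=0$. Then $t_N=T$ and $t_i-t_{i-1}\le C\e$. Split $m^*$ into pieces $m_i$ of mass $\e$ supported in $[t_{i-1},t_i]$. At $t_i$, pay
\[
\eta_i=\e^{-1}\int e^{r(t_i-t)}\eta_t\,m_i(\mathrm dt).
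\]
The last of these is made as the terminal payment, and one bonus is set to zero. The agent's payoff is unchanged on every path. By Jensen's inequality, the cost is multiplied by at most $1+C\e$. So $L$ increases by $O(\e)$.
\end{proof}

\begin{lemma}\label{lem:lower}
Consider a sequence of scheduled contracts in the bonus model, or of contracts in Sannikov's model, with $L\le C\e^{2/3}$. For every $\nu>0$,
\[
\liminf\e^{-2/3}\big(L+(\nu-1)H\big)\ge\nu^{2/3}K .
\]
\end{lemma}
\begin{proof}
Take $F$ from Lemma \ref{lem:F}, and take $\chi\in C_c^1((0,T))$ with $0\le\chi\le1$. Put
\[
\theta_t=\e^{1/3}\big(s_t/(\nu\kappa_tg_t)\big)^{2/3}.
\]
Enlarge the probability space by an independent variable $x_0$ with density $\psi^2$. With $\operatorname{sgn}0=1$, solve
\[
\dd x_t=-\theta_t^{-1}Q(x_t)\dd t+\theta_t^{-1/2}\operatorname{sgn}(Z_t)\dd W_t .
\]
The driving process is a Brownian motion and $\theta$ is deterministic. So $x_t$ has density $\psi^2$ for every $t$, whatever the contract. We apply \eqref{eq:ibp} with
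\[
\Lambda_t=\lambda_t+q_t,\qquad q_t=\nu\chi_t\kappa_t\theta_tF(x_t)=O(\e^{1/3}).
\]
Write $\hat w_t=(\nu\e)^{2/3}w_t$. We estimate the terms in turn.

\emph{Drift.} For small $\e$,
\[
\mu^\Lambda+(r-\rho)\Lambda=\kappa+\nu\chi\kappa\cL_0F+O(\e^{1/3})\ge(1-\nu-2\nu\zeta)\kappa .
\]
So the corresponding term of \eqref{eq:ibp} is at most $(\nu-1+2\nu\zeta)H$.

\emph{Covariation.} We have
\[
\dd\langle\Lambda,Y\rangle=\hat w_t\chi_tF'(x_t)\frac{|Z_t|}{h'(a_t)}\dd t\ge0 .
\]
Also $\rho\alpha-\Lambda rh(\alpha)\le G(\Lambda)-c(\alpha-a(\Lambda))^2$. If $|\alpha-a(\Lambda)|\ge\e^{1/4}$, the quadratic term exceeds $\hat w\chi F'$. Otherwise \eqref{eq:IC} gives $|Z_t|\ge h'(a_t)-C\e^{1/4}$. In both cases
\[
\rho\alpha-\Lambda rh(\alpha)-\frac{\dd\langle\Lambda,Y\rangle}{\dd t}\le G(\Lambda)-\hat w\chi F'(x)+O(\e^{11/12}).
\]

\emph{Payments.} We have $\Lambda\eta-\Gamma(\eta)\le\varphi(\Lambda)$. Since $m$ is deterministic, we may take the expectation at each date. At each date,
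\[
\EE q_t=0,\qquad \EE q_t^2=\hat w_t\chi_t^2\langle F^2\rangle/g_t .
\]
Thus Taylor's formula and \eqref{eq:balance} give
\begin{multline*}
-\lambda_0y_0+\EE\int e^{-\rho t}\big(G(\Lambda_t)\dd t+\varphi(\Lambda_t)\dd m\big)\\
=V^0+\tfrac12\int e^{-\rho t}\,\EE q_t^2\,\big(G''(\lambda_t)\dd t+\varphi''(\lambda_t)\dd m\big)+O(\e).
\end{multline*}
In the bonus model $m\to m^*$, by Theorem \ref{thm:main}.4. Since $\chi$ vanishes near $0$, the last integral term equals $\frac12\langle F^2\rangle\int e^{-\rho t}\hat w_t\chi_t^2\dd t+o(\e^{2/3})$ in both models.

Collecting the terms and using $\chi^2\le\chi$, we obtain
\[
L+(\nu-1+2\nu\zeta)H\ge(e_0-\zeta)\int e^{-\rho t}\hat w_t\chi_t\dd t-o(\e^{2/3}).
\]
By \eqref{eq:loss}, $H\le L+C\e\le C\e^{2/3}$. Now let $\zeta\to0$ and $\chi\uparrow1$.
\end{proof}

Lemma \ref{lem:upper} and Lemma \ref{lem:lower} with $\nu=1$ show that the least loss is asymptotic to $K\e^{2/3}$. If $L\sim K\e^{2/3}$, then Lemma \ref{lem:lower} gives
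\[
\liminf\,(\nu-1)\e^{-2/3}H\ge(\nu^{2/3}-1)K .
\]
Letting $\nu\to1$ from each side yields $H\sim\frac23K\e^{2/3}$. \qed

\subsection{Proof of Theorem \ref{thm:main}.3}
\emph{Lower bound.} Take any contract. Let $\bar L=L+C\e$, with $C$ so large that $\bar L\ge\e$. By \eqref{eq:loss},
\[
\EE\int\big(Y_t+(\alpha_t-a_t)^2\big)\dd t\le C\bar L .
\]
Let $\underline a=\min_ta_t$ and $\mathcal G=\{Y_t\le1,\ \alpha_t\ge\underline a/2\}$. The complement of $\mathcal G$ has $\mathrm dt\otimes\PP$ measure at most $C\bar L$.

Payments can only increase the process $U_t=e^{-MY_t/\e}\in(0,1]$. Between payments, its drift is
\[
\e^{-1}U_t\big(\tfrac12M^2r^2\sigma^2Z_t^2-Mr(Y_t+h(\alpha_t))\big).
\]
On $\mathcal G$ we have $Z_t\ge h'(\underline a/2)>0$. So for a large fixed $M$, the drift is at least $U_t/\e$ on $\mathcal G$, and it is at least $-C/\e$ everywhere. It\^o's formula gives $\EE\int U_t\dd t\le\e+C\bar L\le C\bar L$. Jensen's inequality then gives
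\[
\exp(-C\bar L/\e)\le C\bar L .
\]
This forces $\bar L\ge c\,\e\log(1/\e)$.

\emph{Upper bound.} Put $\tilde Y_t=e^{-\rho t/\gamma}Y_t$ and $\tilde\eta=e^{-\rho t/\gamma}\eta$. The discounted cost of a bonus is then $\e\Gamma(\tilde\eta)$. With $\alpha_t=a_t$ and $Z_t=h'(a_t)$,
\[
\dd\tilde Y_t=(\tilde r\tilde Y_t+\tilde c_t)\dd t+\sqrt\e\,\tilde s_t\dd W_t-\tilde\eta\dd m,
\]
where $\tilde r=r-\rho/\gamma>0$, $\tilde c_t=e^{-\rho t/\gamma}rh(a_t)\ge\underline c>0$ and $\tilde s_t=e^{-\rho t/\gamma}s_t\le\bar s$.

Let $\ell=M\e\log(1/\e)$, and start from $Y_{0-}=y_0+\ell$. Let $n_t$ be the number of unused bonuses, and set
\[
B_t=\tilde Y_t+\int_t^T\tilde c_v\dd v,\qquad P_t=\frac{B_t}{\e n_t}.
\]
Whenever $\tilde Y_t\ge2\ell$, pay a bonus $\tilde\eta=P_t$, and repeat until $\tilde Y_t<2\ell$. Such a payment leaves $P$ unchanged. By \eqref{eq:foc}, $P_0=\eta_0^*+\ell$.

Let $\tau$ be the first time at which $\tilde Y=0$, or $P\notin(\eta_0^*/2,2\eta_0^*)$, or $t=T-\ell$. At $\tau$, pay $\tilde Y_\tau$ in equal parts using all remaining bonuses. Use $\alpha=Z=0$ afterwards.

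Before $\tau$ we have $B_t\ge\underline c(T-t)\ge\underline c\ell$. For small $\e$, it follows that $n_t=B_t/(\e P_t)\ge2$, so the bonuses do not run out. Also, every payment before $\tau$ leaves $\tilde Y\ge\ell$. The process $P$ is continuous and satisfies
\begin{equation}\label{eq:P}
\dd P_t=\frac{P_t}{B_t}\big(\tilde r\tilde Y_t\dd t+\sqrt\e\,\tilde s_t\dd W_t\big).
\end{equation}

We claim that $\PP(\tau<T-\ell)\le C\e$ if $M$ is large. Between payments, $\exp(-2\underline c\tilde Y/(\e\bar s^2))$ is a supermartingale. So $\tilde Y$ hits $0$ with probability at most $(N+1)\e^{2\underline cM/\bar s^2}$.

By \eqref{eq:P}, the drift of $\log P$ has total variation at most $C\ell\log(1/\ell)+C\e/\ell$, which tends to zero. Its quadratic variation is at most $C\e/\ell$, with $C$ independent of $M$. The exponential martingale inequality bounds the exit probability of $P$ by $2\e^{cM}$. This proves the claim. The expected output lost after $\tau$ is therefore at most $C\ell$.

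Finally, let $\Pi_t$ be the sum of $\e\tilde\eta^\gamma$ over the bonuses paid so far, plus $\e n_tP_t^\gamma$. It is unchanged by payments before $\tau$. The closing bonuses have size at most $P_\tau$, so the total cost is at most $(1+k)\Pi_\tau$, with $\Pi_\tau$ evaluated just before they are paid. By \eqref{eq:P},
\begin{align*}
\EE\Pi_\tau&=P_0^\gamma+\EE\int_0^\tau\gamma P_t^{\gamma-1}\Big(\tilde r\tilde Y_t+\frac{(\gamma-1)\e\tilde s_t^2}{2B_t}\Big)\dd t\\
&\le(\eta_0^*)^\gamma+C\ell+C\e\log(1/\ell).
\end{align*}
Comparing with \eqref{eq:V0primal} gives $L\le C\e\log(1/\e)$. \qed

\section{Proof of Theorem \ref{thm:disc}}
In this appendix we use the notation
\begin{gather*}
\eta_n=u(\xi_n),\qquad \eta^*=h(a^*),\qquad \lambda=1/u'(\xi^*),\qquad \varphi(\Lambda)=\sup_{\xi\ge0}\{\Lambda u(\xi)-\xi\},\\
g=\varphi''(\lambda)=\frac{u'(\xi^*)^3}{|u''(\xi^*)|},\qquad \kappa=(\delta-1)\lambda,\qquad w=(s^4\kappa^2/g)^{1/3}.
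\end{gather*}
Part 1 is the statement $V^0-V_\e^{\rm pub}\sim e_0w\e^{2/3}$.

Let $\cA(a)=\max(\pi-\lambda h)-\pi(a)+\lambda h(a)$ and $\cB(\eta)=\varphi(\lambda)-\lambda\eta+u^{-1}(\eta)$. Then $\cA\ge c$ away from $a^*$, and $\cB\ge c\min\{|\eta-\eta^*|^2,|\eta-\eta^*|\}$.

Let $\bar Y_n$ be the agent's expected continuation utility at date $n$, for a public or a secret contract. It is nonnegative, since he can switch to a costless action $a^0$ for ever. As in continuous time, $\beta_P^n\bar Y_n\to0$. Summing the recursion $\bar Y_n=\delta\e\,\EE[\eta_n-h(a_n)]+\beta_A\bar Y_{n+1}$ gives
\begin{equation}\label{eq:dloss}
L=\frac\lambda\delta\bar Y_0+\sum_n\e\beta_P^n\Big(\EE\big[\cA(a_n)+\cB(\eta_n)\big]+\frac\kappa\delta\bar Y_{n+1}\Big).
\end{equation}

The set $\mathcal Z$ is closed, convex and invariant under adding constants. Write its element of least $L^2(p(\cdot\,|\,a^*))$ norm as $sS$, where $S$ has mean $0$ and variance $1$ under $a^*$. By the projection theorem,
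\begin{equation}\label{eq:proj}
\EE_{a^*}[Sz]\ge s\qquad\text{for all }z\in\mathcal Z .
\end{equation}

\subsection{Proof of Theorem \ref{thm:disc}.1}
Let $\EE_n$ denote expectation given the public history when $a_n$ is chosen. Let $Y_n\ge0$ be the agent's continuation utility at that time.

\emph{Upper bound on the loss.} Take $f$ from Lemma \ref{lem:f}, and put
\[
\theta=\e^{1/3}\Big(\frac s{\kappa g}\Big)^{2/3},\qquad \Delta=\frac\e\theta,\qquad \ell=\frac{\delta s\sqrt{\e\theta}}{\beta_A},\qquad x_n=\frac{Y_n}\ell .
\]
Start from $x_0=\zeta$. Until the exit time $\tau$ of $x$ from $I_\e$, recommend $a^*$ and set
\[
\eta_n=\eta^*+Y_n-s\sqrt\Delta f'(x_n),\qquad x_{n+1}=x_n+\Delta f'(x_n)+\sqrt\Delta\,S(j_n).
\]
The steps are $O^*(\e^{1/3})$, so $x_\tau>0$. From $\tau$ on, recommend $a^0$ and pay utility $Y_\tau$ in every period.

For $n<\tau$, these definitions give
\[
\delta\e(\eta_n-\eta^*)+\beta_AY_{n+1}=Y_n+\delta\e sS(j_n).
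\]
Since $sS\in\mathcal Z$ and $Y$ is bounded, obedience is optimal and $Y$ is the continuation utility.

Taylor's formula and Lemma \ref{lem:f} give, for $n<\tau$,
\begin{gather*}
\EE_nf(x_{n+1})-f(x_n)=\Delta\big(\cL f(x_n)+O^*(\e^{1/3})\big),\\
\EE_ne^{-f(x_{n+1})}\le e^{-f(x_n)}+C_\zeta\Delta .
\end{gather*}
The second estimate gives $\EE\beta_P^\tau\le\e^{-1}\exp(-c\e^{-b})$. So the periods after $\tau$ are negligible in \eqref{eq:dloss}. Before $\tau$,
\begin{align*}
\cB(\eta_n)+\frac\kappa\delta Y_{n+1}&=\e^{2/3}w\big(x_n+\tfrac12f'(x_n)^2\big)+O^*(\e)\\
&\le\e^{2/3}w\big(e_\zeta+\cL f(x_n)\big)+O^*(\e).
\end{align*}
By the first estimate and summation by parts, $\EE\sum_{n<\tau}\e\beta_P^n\cL f(x_n)=O^*(\e^{1/3})$. Hence $\limsup\e^{-2/3}L\le e_\zeta w+C\zeta$. Let $\zeta\to0$.

\emph{Lower bound on the loss.} Take any public contract, and fix $\kappa'\in(0,\kappa)$ and $M>0$. Define $\theta$, $\Delta$ and $w'$ by the formulas for $\theta$, $\Delta$ and $w$, with $\kappa'$ in place of $\kappa$. Let $\hat x=Q^{-1}$ and $\hat v=v\circ\hat x$.

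Define an auxiliary chain, starting from $q_0=0$. If $a_n\ne a^*$, put $v_n=0$ and $q_{n+1}=q_n$. If $a_n=a^*$, put $v_n=\hat v(q_n)\mathbf 1_{\{q_n<M\}}$ and
\[
q_{n+1}=\max\big\{-M,\ q_n-\Delta+\sqrt\Delta\,v_nS(j_n)\big\}.
\]
For small $\e$, the chain stays in $[-M,M+1]$. Set
\[
\Lambda_n=\lambda+\kappa'\theta q_n,\qquad \bar\Lambda_n=\Lambda_n+\kappa'\theta\sqrt\Delta\,v_nS(j_n).
\]
Then $\Lambda_{n+1}\ge\bar\Lambda_n-\kappa'\e$. Since $\bar\Lambda_n\to\lambda$ uniformly and $\kappa'<\kappa$, for small $\e$ we have
\begin{equation}\label{eq:tele}
\beta_P\Lambda_{n+1}\ge\beta_A\bar\Lambda_n .
\end{equation}

When $a_n=a^*$, incentive compatibility says that
\[
z(j)=\EE_n\big[\eta_n+\beta_AY_{n+1}/(\delta\e)\,\big|\,j_n=j\big]
\]
belongs to $\mathcal Z$. Combine \eqref{eq:proj}, promise keeping, and the inequality $-\xi_n\le\varphi(\bar\Lambda_n)-\bar\Lambda_n\eta_n$. For every recommended action, this gives
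\[
\e\,\EE_n[\pi(a_n)-\xi_n]\le\e D_n+\delta^{-1}\big(\beta_A\EE_n[\bar\Lambda_nY_{n+1}]-\Lambda_nY_n\big),
\]
where
\[
D_n=\pi(a_n)-\Lambda_nh(a_n)+\EE_n\varphi(\bar\Lambda_n)-\e^{2/3}w'v_n .
\]
Summing and using \eqref{eq:tele} yields $J^P\le\EE\sum_n\e\beta_P^nD_n$. If $a_n\ne a^*$, then $D_n\le V^0-c$. If $a_n=a^*$, then $\varphi'(\lambda)=h(a^*)$ gives
\[
D_n=V^0-\e^{2/3}w'\big(v_n-\tfrac12q_n^2\big)+O(\e).
\]

Let $\Phi'=\hat x-\hat x(-M)$. Then $\Phi''=1/\hat v$, and $\Phi$ is minimal at $-M$. So the maximum in the definition of $q_{n+1}$ can only decrease $\Phi$. By \eqref{eq:ric}, $\hat x(q)=\frac12q^2-\frac12\hat v(q)+e_0$. Also $\hat v\le1/M$ on $[M,\infty)$. Therefore, when $a_n=a^*$,
\begin{align*}
\frac{\EE_n\Phi(q_{n+1})-\Phi(q_n)}\Delta&\le-\Phi'(q_n)+\frac{v_n^2}{2\hat v(q_n)}+o(1)\\
&\le v_n-\tfrac12q_n^2-e^M+o(1),
\end{align*}
where $e^M:=e_0-\hat x(-M)-1/(2M)$. When $a_n\ne a^*$, the increment of $\Phi$ is zero. So, in every period,
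\[
D_n\le V^0-\e^{2/3}w'\Big(e^M+\frac{\EE_n\Phi(q_{n+1})-\Phi(q_n)}\Delta-o(1)\Big).
\]
Since $\Phi(q_n)$ is bounded and $\e/\Delta=\theta\to0$, the discounted sum of the increments tends to zero. Thus $\liminf\e^{-2/3}L\ge w'e^M$. Let $M\to\infty$ and $\kappa'\uparrow\kappa$. \qed

\subsection{Proof of Theorem \ref{thm:disc}.2}
We test a secret contract against a deviation in which the agent shirks slightly and then quits. The second-moment bound on the likelihood ratio is in the spirit of \cite{SW}.

Let $M=\lceil\e^{-2/3}\rceil$, and let $a_n$ denote the recommended action. Averaging \eqref{eq:dloss} over $n_0\le1/\e$, we find a window $\mathcal W=\{n_0,\dots,n_0+M-1\}$ such that
\begin{equation}\label{eq:window}
\frac1M\sum_{n\in\mathcal W}\EE\big[\cA(a_n)+\cB(\eta_n)\big]+\bar Y_{n_0+M}\le CL .
\end{equation}
We measure the agent's payoff from $n_0$ on in units of $\delta\e\beta_A^{n_0}$. By \eqref{eq:window} and the lower bounds on $\cA$ and $\cB$, obedience yields at most
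\[
CM(\sqrt L+L)+CL/\e .
\]

Consider the following deviation. In each period of $\mathcal W$ in which $a^*$ is recommended, the agent plays $a^0$ instead, independently with probability $M^{-1/2}$. He obeys the other recommendations in $\mathcal W$. After $\mathcal W$ he plays $a^0$ for ever.

Let $\tilde\EE$ denote expectation under this deviation. The likelihood ratio of the principal's history up to the end of $\mathcal W$ has second moment at most $(1+C/M)^M\le C$. The deviation yields at least $\tilde\EE\,\Xi$, where
\[
\Xi=\sum_{n\in\mathcal W}\beta_A^{n-n_0}\Big(\min\{\eta_n,\eta^*+1\}-h(a_n)+M^{-1/2}\eta^*\mathbf 1_{\{a_n=a^*\}}\Big).
\]
Write $\Xi=M^{-1/2}\eta^*\sum_{n\in\mathcal W}\beta_A^{n-n_0}+\Xi'$. The first term is at least $c\sqrt M$. By \eqref{eq:window}, $\EE(\Xi')^2\le CM^2L$. The Cauchy--Schwarz inequality then gives $\tilde\EE\,\Xi\ge c\sqrt M-CM\sqrt L$.

Since obedience is optimal,
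\[
c\sqrt M\le CM(\sqrt L+L)+CL/\e .
\]
Writing $L=l\e^{2/3}$, this becomes $c\le C(\sqrt l+l)$. Hence $l$ is bounded away from zero. \qed

\begin{thebibliography}{99}
\bibitem{ABEH} G. Alonso Alvarez, E. Bayraktar, I. Ekren and L. Huang. Sequential optimal contracting in continuous time. arXiv:2411.04262, 2024.
\bibitem{AEH} G. Alonso Alvarez, I. Ekren and L. Huang. Contracting with discretionary bonuses. arXiv:2511.23424, 2025.
\bibitem{BMPR} B. Biais, T. Mariotti, G. Plantin and J.-C. Rochet. Dynamic security design: convergence to continuous time and asset pricing implications. \emph{Rev. Econ. Stud.} 74, 2007.
\bibitem{CPT} J. Cvitani\'c, D. Possama\"i and N. Touzi. Dynamic programming approach to principal--agent problems. \emph{Finance Stoch.} 22, 2018.
\bibitem{DS} P. DeMarzo and Y. Sannikov. Optimal security design and dynamic capital structure in a continuous-time agency model. \emph{J. Finance} 61, 2006.
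\bibitem{DR} P. Dutta and R. Radner. Optimal principal agent contracts for a class of incentive schemes: a characterization and the rate of approach to efficiency. \emph{Econ. Theory} 4, 1994.
\bibitem{FS} P. Ferrari and H. Spohn. Constrained Brownian motion: fluctuations away from circular and parabolic barriers. \emph{Ann. Probab.} 33, 2005.
\bibitem{Hol} C. Holland. A new energy characterization of the smallest eigenvalue of the Schr\"odinger equation. \emph{Comm. Pure Appl. Math.} 30, 1977.
\bibitem{HM} B. Holmstr\"om and P. Milgrom. Aggregation and linearity in the provision of intertemporal incentives. \emph{Econometrica} 55, 1987.
\bibitem{HT} J. H\"orner and S. Takahashi. How fast do equilibrium payoff sets converge in repeated games? \emph{J. Econ. Theory} 165, 2016.
\bibitem{Jas} S. Jasin. Reoptimization and self-adjusting price control for network revenue management. \emph{Oper. Res.} 62, 2014.
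\bibitem{KR} J. Kim and R. Randhawa. The value of dynamic pricing in large queueing systems. \emph{Oper. Res.} 66, 2018.
\bibitem{MM} A. Marcet and R. Marimon. Recursive contracts. \emph{Econometrica} 87, 2019.
\bibitem{PT} D. Possama\"i and N. Touzi. Is there a Golden Parachute in Sannikov's principal--agent problem? arXiv:2007.05529.
\bibitem{Rad} R. Radner. Repeated principal-agent games with discounting. \emph{Econometrica} 53, 1985.
\bibitem{SS} T. Sadzik and E. Stacchetti. Agency models with frequent actions. \emph{Econometrica} 83, 2015.
\bibitem{San} Y. Sannikov. A continuous-time version of the principal--agent problem. \emph{Rev. Econ. Stud.} 75, 2008.
\bibitem{SW} T. Sugaya and A. Wolitzky. Nonrecursive dynamic incentives: a rate of convergence approach. \emph{Theor. Econ.} 20, 2025.
\end{thebibliography}
\end{document}
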